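# A short proof of the phase transition of the Potts antiferromagnet on the Erdős–Rényi graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** Contucci, Dommers, Giardinà and Starr showed that the antiferromagnetic Potts model on the sparse Erdős–Rényi graph has a phase transition, and bounded the critical temperature on both sides. We give a short, self-contained proof. Adding one edge gives two differential inequalities for the gap between the annealed and quenched pressures. One makes the gap vanish at high temperature. The other makes it positive beyond the Kesten–Stigum line, with an explicit lower bound at every system size. Three formulas in the original statement are inconsistent as printed, and we correct them.

## 1. The theorem

Fix an integer $q\ge2$ and $c>0$. Let $J_{ij}$, $1\le i,j\le N$, be independent Poisson variables of mean $c/(2N)$. For $0\le\beta<\infty$, the quenched and annealed pressures are

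$$
p_N(\beta)=\frac1N\,\mathbb E\ln\sum_{\sigma\in[q]^N}e^{-\beta H(\sigma)},\qquad
\mathcal P(\beta)=\ln q+\frac c2\ln\Big(1-\frac{1-e^{-\beta}}q\Big),
$$

where $H(\sigma)=\sum_{i,j}J_{ij}\mathbf 1\{\sigma_i=\sigma_j\}$. Put

$$
d=q-1,\qquad x=\frac{1-e^{-\beta}}{d+e^{-\beta}},\qquad
\kappa=\frac{\ln d}{\sinh(\ln d)}=\frac{2(q-1)\ln(q-1)}{q(q-2)},
$$

with $\kappa=1$ for $q=2$. As $\beta$ increases from $0$ to $\infty$, $x$ increases from $0$ to $1/d$. For $\lambda>0$ let

$$
\beta_*(\lambda)=\sup\{\beta:cx^2\le\lambda\}=
\begin{cases}
\infty,& c\le\lambda d^2,\\[2pt]
-\ln\Big(1-\dfrac q{1+\sqrt{c/\lambda}}\Big),& c>\lambda d^2.
\end{cases}
$$

Set $\beta_1=\beta_*(\kappa)$ and $\beta_{\rm RS}=\beta_*(1)$. The latter is the Kesten–Stigum line, called $\beta_{RS}^{\rm loc}$ in [1].

The annealed entropy is

$$
S(\beta)=\mathcal P-\beta\mathcal P'=\mathcal P(\beta)+\frac{\beta c}2\,\frac{e^{-\beta}}{q-1+e^{-\beta}} .
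$$

We have $S'=-\beta\mathcal P''<0$ for $\beta>0$, so $S$ decreases strictly from $\ln q$ to $\ln q+\frac c2\ln(1-1/q)$. Hence $\beta_{\rm ent}=\inf\{\beta:S(\beta)\le0\}$ is positive. It is finite exactly when $c>c_{\rm ent}:=2\ln q/|\ln(1-1/q)|$.

**Theorem.** *The limit $p=\lim_Np_N$ exists. There is $\beta_{\rm crit}\in(0,\infty]$ such that $p=\mathcal P$ for $\beta\le\beta_{\rm crit}$ and $p<\mathcal P$ for $\beta>\beta_{\rm crit}$. It satisfies*

$$
\beta_1\le\beta_{\rm crit}\le\min\{\beta_{\rm RS},\beta_{\rm ent}\}. \tag{1}
$$

*If $c\le\kappa(q-1)^2$, then $p$ is analytic and there is no phase transition. If $c>\min\{(q-1)^2,c_{\rm ent}\}$, then $\beta_{\rm crit}$ is finite and $p$ is not analytic there. Moreover, if $cx^2>1$, then for every $N$*

$$
\mathcal P-p_N\ \ge\ \frac{q-1}{48}\Big(1-\frac1{cx^2}\Big)^3. \tag{2}
$$

For $q=2$, (1) gives $\beta_{\rm crit}=\beta_{\rm RS}$.

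### Relation to the printed statement

This is Theorem 1.1 of [1] with three corrections. Each is needed, because without it the statement in the arXiv text contradicts itself.

1. **The range with no transition** is printed as $c<2q\ln q$. But $c_{\rm ent}<2q\ln q$, and a transition is asserted for all $c>c_{\rm ent}$. The constant supplied by Achlioptas and Naor [2] is $2(q-1)\ln(q-1)$, and the result of [1] is quoted with this value in [3]. Our $\kappa(q-1)^2$ is larger.

2. **The lower bound for $q\ge3$** is printed as $-\ln\big(1-q/(q-1+\sqrt{c/(2q\ln q)})\big)$. At this value $cx^2\to2q\ln q>1$ as $c\to\infty$, so it eventually exceeds the upper bound $\beta_{\rm RS}$. The proof in [1, §7] works under the condition $cx^2\le2\ln q/q$. Our range $cx^2\le\kappa$ contains this one, since $\ln t/(t-1)$ is decreasing.

3. **The definition of $\beta_{\rm ent}$** is printed with the wrong sign on the last term of $S$. With that sign, $\beta_{\rm ent}$ would be at most the zero of $\mathcal P$, which is $O(1/c)$. The printed lower bound is of order $c^{-1/2}$.

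Thus the Theorem covers the full range addressed by the arguments of [1].

### Previous proofs

To my knowledge, the most direct existing route to these bounds for general $q$ is that of [1]. It has two difficult parts.

- The bound $\beta_{\rm RS}$ uses an interpolation bound over random spin structures, a limit of two-level Ruelle cascades, and a fourth-order expansion of the resulting functional.
- The lower bound uses the second moment method and the optimization theorem over stochastic matrices of [2, Theorems 7 and 9].

Banks, Moore, Neeman and Netrapalli [4] treat the related block model for $cx^2<2\ln(q-1)/(q-1)$, again using [2]. This range is also contained in ours.

Sharper results are known, with much longer proofs, and we do not reprove them. Coja-Oghlan and Jaafari [3] exclude a transition for $c\le(2q-1)\ln q-2-q^{-1/2}$ when $q$ is large. Coja-Oghlan, Krzakala, Perkins and Zdeborová [5] characterize the threshold by an infinite-dimensional variational problem. The Kesten–Stigum bound also follows from their work combined with the algorithm of Abbe and Sandon [6]. Panchenko [7] recently proved the Mézard–Parisi formula for $p$ at all temperatures.

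### What is new

The contribution is the proof, together with the bound (2), which I have not seen elsewhere.

- **Low temperature.** We put a Gaussian field directly on the sparse model and keep one term of a series. This gives a first-order differential inequality, which we integrate along a straight line. No spin structure, cascade, Bethe functional or fourth-order expansion is needed.
- **High temperature.** The same series gives a reverse inequality, to which Grönwall's lemma applies. The matrix optimization is replaced by a short inequality for one probability vector. No concentration inequality is needed.

The ingredients have the following ancestors. The Gaussian field argument adapts Guerra's Hamilton–Jacobi treatment of the Sherrington–Kirkpatrick (SK) model [8]. For the diluted Ising spin glass, Guerra and Toninelli [9] dropped the higher terms of the series to compare with the SK model. The Grönwall argument is their quadratic replica coupling [9]. The existence of the limit is the standard interpolation of [10, 11, 12].

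The inequality in Lemma 4 is known. It is equivalent to the value of the Curie–Weiss–Potts critical point [13], is implicit in [2, §5], and is used for the dense Potts spin glass in [14]. Its two-point case goes back to Hoeffding [15].

None of these results is assumed below.

## 2. Adding one edge

Identify the colours with the vertices of a regular simplex in $\mathbb R^d$, scaled so that $a\cdot b=q\mathbf 1\{a=b\}-1$. Then $|a|^2=d$, the $q$ vectors sum to zero, and

$$
e^{-\beta\mathbf 1\{a=b\}}=\Big(1-\frac{1-e^{-\beta}}q\Big)(1-x\,a\cdot b).
$$

The expected number of edges is $cN/2$. Writing $\operatorname{Av}$ for a uniform average, we get

$$
\Delta_N(c,x):=\mathcal P-p_N=-\frac1N\,\mathbb E\ln\operatorname{Av}_\sigma w(\sigma),
\qquad w(\sigma)=\prod_{i,j}(1-x\,\sigma_i\cdot\sigma_j)^{J_{ij}} .
$$

More generally, let $\nu\ge0$ be a nonzero weight on configurations, independent of $J$, and put

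$$
F=-\frac1N\,\mathbb E\ln\sum_\sigma\nu(\sigma)w(\sigma).
$$

Brackets $\langle\cdot\rangle$ average over independent samples $\sigma,\tau$ from the probability measure proportional to $\nu w$. Let $M_{ij}=\langle\sigma_i\cdot\sigma_j\rangle$, so that $|xM_{ij}|\le xd<1$.

Allow the $J_{ij}$ to have arbitrary means $\gamma_{ij}$. Adding the edge $(i,j)$ multiplies $\sum\nu w$ by $1-xM_{ij}$. For a Poisson variable $X$ of mean $\gamma$ and a function $f$ with bounded increments, $\partial_\gamma\mathbb Ef(X)=\mathbb E[f(X+1)-f(X)]$. Therefore

$$
N\frac{\partial F}{\partial\gamma_{ij}}=\mathbb EK_{ij},\qquad
K_{ij}:=-\ln(1-xM_{ij})=\sum_{k\ge1}\frac{x^k}k(M_{ij})^k. \tag{3}
$$

The matrix $M$ is an average of Gram matrices, so it is positive semidefinite. By the Schur product theorem, so are its entrywise powers, and so is $K$.

Unless stated otherwise, $\gamma_{ij}=c/(2N)$. Define the $d\times d$ overlap matrix and its squared Frobenius norm:

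$$
R=\frac1N\sum_i\sigma_i\tau_i^{\mathsf T},\qquad
Q=\|R\|^2=\frac1{N^2}\sum_{i,j}(\sigma_i\cdot\sigma_j)(\tau_i\cdot\tau_j).
$$

Call $\sigma$ *balanced* if it uses every colour $N/q$ times. In that case $\sum_i\sigma_i=0$.

**Lemma 1.** *For every $\nu$,*

$$
\partial_cF\ge\frac{x^2}4\,\mathbb E\langle Q\rangle. \tag{4}
$$

*If $\nu$ is supported on balanced configurations, then also*

$$
\partial_cF\le\frac{x^2}{4(1-xd)}\,\mathbb E\langle Q\rangle. \tag{5}
$$

*Proof.* We have $\partial_cF=\frac1{2N^2}\sum_{i,j}\mathbb EK_{ij}$ and $\langle Q\rangle=N^{-2}\sum_{i,j}(M_{ij})^2$. By positive semidefiniteness, each term of the series (3) has a nonnegative sum over $i,j$. Keeping only $k=2$ gives (4).

In the balanced case the term $k=1$ sums to zero. The rest of the series is at most $x^2(M_{ij})^2/(2(1-xd))$, which gives (5). ∎

**Lemma 2.** *$\Delta_N$ is nonnegative, is nondecreasing in $c$ and in $x$, and converges as $N\to\infty$.*

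*Proof.* Take $\nu=q^{-N}$. Since $\Delta_N(0,x)=0$, (4) gives nonnegativity and monotonicity in $c$.

Keep each edge independently with probability $s\in[0,1]$. Averaging $w$ over this thinning replaces $x$ by $sx$. Jensen's inequality gives $\Delta_N(c,sx)\le\Delta_N(sc,x)\le\Delta_N(c,x)$.

For convergence, split the vertices into sets $V_1,V_2$ of sizes $N_1,N_2$. Move the means linearly from $c/(2N)$ to the values $c/(2N_k)$ within $V_k$ and $0$ between the two sets. The direction of motion is the matrix

$$
\frac{cN_1N_2}{2N}\,uu^{\mathsf T},\qquad u=\frac{\mathbf 1_{V_1}}{N_1}-\frac{\mathbf 1_{V_2}}{N_2}.
$$

Since $u^{\mathsf T}Ku\ge0$, (3) shows that $F$ does not decrease. At the endpoint the system factorizes, so $N\Delta_N\le N_1\Delta_{N_1}+N_2\Delta_{N_2}$. Fekete's subadditivity lemma gives the limit. ∎

## 3. Low temperature

**Proposition 3.** *If $\lambda:=cx^2>1$, then $\Delta_N\ge\frac d{48}(1-1/\lambda)^3$.*

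*Proof.* Let $g_1,\dots,g_N$ be independent standard Gaussian vectors in $\mathbb R^d$, and for $h\ge0$ take

$$
\nu(\sigma)=q^{-N}\exp\sum_i\Big(\sqrt h\,g_i\cdot\sigma_i-\frac{dh}2\Big).
$$

Now $\mathbb E$ also averages over the $g_i$. By dominated convergence, $F=F(c,h)$ is continuous, and is $C^1$ for $h>0$. Also $F(c,0)=\Delta_N$. Put

$$
r=r(c,h)=\frac1{dN}\sum_i\mathbb E|\langle\sigma_i\rangle|^2=\frac1d\,\mathbb E\langle\operatorname{tr}R\rangle .
$$

Gaussian integration by parts gives $\mathbb E[g_i\cdot\langle\sigma_i\rangle]=\sqrt h\,\mathbb E[d-|\langle\sigma_i\rangle|^2]$, so

$$
\frac1{dN}\sum_i\mathbb E[g_i\cdot\langle\sigma_i\rangle]=\sqrt h\,(1-r). \tag{6}
$$

Hence $\partial_hF=\frac d2-\frac d2(1-r)$. Also $Q\ge(\operatorname{tr}R)^2/d$, so $\mathbb E\langle Q\rangle\ge dr^2$. With (4), we obtain

$$
\partial_hF=\frac d2\,r,\qquad \partial_cF\ge\frac d4\,x^2r^2. \tag{7}
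$$

By Cauchy–Schwarz, the left side of (6) is at most $\sqrt r$ in absolute value. Thus $r\ge h(1-r)^2\ge h(1-2r)$, and so $r\ge h/(1+2h)\ge h-2h^2$. Integrating $\partial_hF$ from $F(0,0)=0$ gives

$$
F(0,h)\ge d\Big(\frac{h^2}4-\frac{h^3}3\Big). \tag{8}
$$

Now follow the segment from $(0,h)$ to $(c,0)$. Let $\phi(t)=F(tc,(1-t)h)$. By (7), with $r$ evaluated on the segment,

$$
\phi'(t)\ge\frac d4\,(\lambda r^2-2hr)\ge-\frac{d\,h^2}{4\lambda}\qquad(0<t<1).
$$

Integrating and using (8),

$$
\Delta_N=\phi(1)\ge d\Big[\frac{h^2}4\Big(1-\frac1\lambda\Big)-\frac{h^3}3\Big].
$$

Take $h=\frac12(1-1/\lambda)$. ∎

## 4. High temperature

For a probability vector $\mu$ on the $q$ colours, let

$$
D(\mu)=\sum_b\mu(b)\ln(q\mu(b)),\qquad \chi(\mu)=q\sum_b\mu(b)^2-1.
$$

**Lemma 4.** $D(\mu)\ge\frac\kappa2\,\chi(\mu)$.

*Proof.* It suffices to treat a minimizer $\mu$ of $D-\frac\kappa2\chi$. Its entries are positive, since $t\ln t$ has slope $-\infty$ at $0$. By Lagrange's condition, $\ln\mu(b)-\kappa q\mu(b)$ does not depend on $b$. This expression is strictly concave in $\mu(b)$, so $\mu$ takes at most two values.

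Thus $\mu$ spreads some mass $t$ evenly over a fraction $\alpha\in[1/q,1/2]$ of the colours, and mass $1-t$ evenly over the rest. With $f(t)=t\ln t+(1-t)\ln(1-t)$,

$$
D=f(t)-f(\alpha)-f'(\alpha)(t-\alpha),\qquad \chi=\frac{(t-\alpha)^2}{\alpha(1-\alpha)}.
$$

The series $f(t)=-\ln2+\sum_{n\ge1}\frac{(2t-1)^{2n}}{2n(2n-1)}$ shows that $f$ is a convex function of $(t-\frac12)^2$. Let $A$ be the slope of this convex function at $(\alpha-\frac12)^2$. Then $f'(\alpha)=A(2\alpha-1)$, and the tangent line gives

$$
D\ge A\Big[(t-\tfrac12)^2-(\alpha-\tfrac12)^2-(2\alpha-1)(t-\alpha)\Big]=A(t-\alpha)^2=A\alpha(1-\alpha)\,\chi .
$$

Put $\ell=\ln\frac{1-\alpha}\alpha\in[0,\ln d]$. Then $A=\ell/(1-2\alpha)$, so $A\alpha(1-\alpha)=\ell/(2\sinh\ell)$, both read as limits when $\alpha=\frac12$. This is at least $\kappa/2$, because $\ell/\sinh\ell$ is decreasing. ∎

**Proposition 5.** *If $c_0x^2<\kappa$, then $\Delta_N(c_0,x)\to0$.*

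*Proof.* By Lemma 2 we may assume that $q$ divides $N$. Let $B$ be the set of balanced configurations. Its size is the largest of at most $(N+1)^q$ multinomial coefficients that sum to $q^N$, so $|B|\ge q^N(N+1)^{-q}$. Let $\nu$ be the uniform probability measure on $B$. Then

$$
0\le\Delta_N\le F+\frac{q\ln(N+1)}N. \tag{9}
$$

*Counting.* Fix $\sigma\in B$. For $\tau\in B$, let $\mu_a$ be the empirical distribution of $\tau$ on the $n=N/q$ sites where $\sigma_i=a$. Expanding the definition of $Q$ gives

$$
Q=\sum_{a,b}\mu_a(b)^2-1=\frac1q\sum_a\chi(\mu_a).
$$

At most $q^ne^{-nD(\mu)}$ words of length $n$ have empirical distribution $\mu$, since each has probability $q^{-n}e^{nD(\mu)}$ under $\mu^{\otimes n}$. By Lemma 4, the number of $\tau$ with a given tuple $(\mu_a)$ is therefore at most

$$
q^Ne^{-n\sum_aD(\mu_a)}\le q^Ne^{-\kappa NQ/2}.
$$

There are at most $(N+1)^{q^2}$ tuples. Hence

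$$
\operatorname{Av}_{\sigma,\tau\in B}\,e^{\kappa NQ/2}\le(N+1)^{q^2+q}=:e^{N\eta_N},\qquad \eta_N\to0. \tag{10}
$$

*The differential inequality.* A Poisson variable $X$ of mean $\gamma$ satisfies $\mathbb Ez^X=e^{\gamma(z-1)}$. For $\sigma,\tau\in B$ this gives

$$
\mathbb E[w(\sigma)w(\tau)]=\exp\Big(\frac c{2N}\sum_{i,j}\big[(1-x\sigma_i\cdot\sigma_j)(1-x\tau_i\cdot\tau_j)-1\big]\Big)=e^{cx^2NQ/2},
$$

because the terms linear in $x$ sum to zero. Let $\varepsilon=(\kappa-c_0x^2)/2>0$. For $0\le c\le c_0$, two applications of Jensen's inequality and then (10) give

$$
\begin{aligned}
\varepsilon\,\mathbb E\langle Q\rangle
&\le\frac1N\,\mathbb E\ln\langle e^{\varepsilon NQ}\rangle\\
&=2F+\frac1N\,\mathbb E\ln\operatorname{Av}_{\sigma,\tau\in B}\,w(\sigma)w(\tau)e^{\varepsilon NQ}\\
&\le2F+\frac1N\ln\operatorname{Av}_{\sigma,\tau\in B}\,e^{(cx^2/2+\varepsilon)NQ}
\ \le\ 2F+\eta_N .
\end{aligned}
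$$

By (5), $\partial_cF\le C(2F+\eta_N)$ on $[0,c_0]$, with $C$ independent of $N$. Since $F=0$ at $c=0$, Grönwall's lemma gives $F(c_0)\le\frac12e^{2Cc_0}\eta_N\to0$. Now apply (9). ∎

## 5. Proof of the Theorem

**The critical point.** By Lemma 2, $p$ exists and $\mathcal P-p$ is nonnegative and nondecreasing in $\beta$. It is continuous, because $|p_N'|\le N^{-1}\mathbb E\sum_{i,j}J_{ij}=c/2$, and it vanishes at $\beta=0$. Put

$$
\beta_{\rm crit}=\sup\{\beta:p(\beta)=\mathcal P(\beta)\}.
$$

Then $p=\mathcal P$ for $\beta\le\beta_{\rm crit}$, and $p<\mathcal P$ beyond. Proposition 5 gives $\beta_{\rm crit}\ge\beta_1>0$. Proposition 3 gives (2), and hence $\beta_{\rm crit}\le\beta_{\rm RS}$.

**The entropy bound.** The quantity $(\sum_\sigma e^{-\beta H(\sigma)})^{1/\beta}$ is nonincreasing in $\beta>0$, by the monotonicity of $\ell^\beta$ norms. So $p(\beta)/\beta$ is nonincreasing. On the other hand, $(\mathcal P/\beta)'=-S/\beta^2>0$ for $\beta>\beta_{\rm ent}$. For such $\beta$,

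$$
\frac{p(\beta)}\beta\le\frac{p(\beta_{\rm ent})}{\beta_{\rm ent}}\le\frac{\mathcal P(\beta_{\rm ent})}{\beta_{\rm ent}}<\frac{\mathcal P(\beta)}\beta .
$$

Thus $\beta_{\rm crit}\le\beta_{\rm ent}$, and (1) is proved.

**Analyticity.** If $c\le\kappa(q-1)^2$, then $\beta_1=\infty$, so $p$ equals the analytic function $\mathcal P$ for all $\beta$. If $c>\min\{(q-1)^2,c_{\rm ent}\}$, then $0<\beta_{\rm crit}<\infty$ by (1). The function $\mathcal P-p$ vanishes to the left of $\beta_{\rm crit}$ and is positive to the right. So $p$ is not analytic there. ∎

## References

1. P. Contucci, S. Dommers, C. Giardinà, S. Starr, *Antiferromagnetic Potts model on the Erdős–Rényi random graph*, Comm. Math. Phys. 323 (2013), 517–554; arXiv:1106.4714.
2. D. Achlioptas, A. Naor, *The two possible values of the chromatic number of a random graph*, Ann. of Math. 162 (2005); arXiv:0706.1725.
3. A. Coja-Oghlan, N. Jaafari, *On the Potts antiferromagnet on random graphs*, Electron. J. Combin. 23(4) (2016), P4.3; arXiv:1603.00081.
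4. J. Banks, C. Moore, J. Neeman, P. Netrapalli, *Information-theoretic thresholds for community detection in sparse networks*, COLT 2016; arXiv:1607.01760.
5. A. Coja-Oghlan, F. Krzakala, W. Perkins, L. Zdeborová, *Information-theoretic thresholds from the cavity method*, Adv. Math. 333 (2018).
6. E. Abbe, C. Sandon, *Proof of the achievability conjectures for the general stochastic block model*, Comm. Pure Appl. Math. 71 (2018).
7. D. Panchenko, *The Mézard–Parisi formula for diluted Potts models*, arXiv:2611.20345.
8. F. Guerra, *Sum rules for the free energy in the mean field spin glass model*, Fields Inst. Commun. 30 (2001).
9. F. Guerra, F. L. Toninelli, *The high temperature region of the Viana–Bray diluted spin glass model*, J. Stat. Phys. 115 (2004); arXiv:cond-mat/0302401.
10. F. Guerra, F. L. Toninelli, *The thermodynamic limit in mean field spin glass models*, Comm. Math. Phys. 230 (2002).
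11. S. Franz, M. Leone, *Replica bounds for optimization problems and diluted spin systems*, J. Stat. Phys. 111 (2003).
12. M. Bayati, D. Gamarnik, P. Tetali, *Combinatorial approach to the interpolation method and scaling limits in sparse random graphs*, Ann. Probab. 41 (2013).
13. R. S. Ellis, K. Wang, *Limit theorems for the empirical vector of the Curie–Weiss–Potts model*, Stochastic Process. Appl. 35 (1990).
14. P. S. Dey, T. Kang, *Fluctuations in the Potts spin glass model at high temperature*, arXiv:2610.19356.
15. W. Hoeffding, *Probability inequalities for sums of bounded random variables*, J. Amer. Statist. Assoc. 58 (1963).
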